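# An asymptotically sharp Erdős–Gallai theorem for simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshulam, Newman and Rabinovich proved that a $d$-dimensional complex of density $\gamma$ contains a simple $d$-cycle with $\Omega_d(\sqrt\gamma)$ faces. They asked where the truth lies between this and the upper bound $O_d(\gamma^d)$. We show that over every field the answer is $(1+o(1))((d+1)\gamma)^d/d!$, so complete complexes are asymptotically extremal. For $d\ge2$, unlike for graphs, every nearly extremal complex contains a nearly complete subcomplex of the extremal size. We also give a bound valid for all $d$ and all $\gamma>1$, which complete complexes match up to a factor polynomial in $d$.

## 1. Introduction

Fix a field $\mathbb F$ and an integer $d\ge1$, and let $K$ be a finite $d$-dimensional simplicial complex. We call its $d$-simplices *faces* and its $(d-1)$-simplices *ridges*. For a set $F$ of faces, let $r(F)$ be the rank over $\mathbb F$ of their boundaries. A *simple $d$-cycle* is a nonzero $d$-cycle with inclusion-minimal support. Let $c_d(K)$ be the largest number of faces in a simple $d$-cycle of $K$. Put

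$$\gamma(K)=\max_{F\neq\emptyset}\frac{|F|}{r(F)},\qquad x(K)=(d+1)\gamma(K).$$

Then $K$ has a nonzero $d$-cycle if and only if $\gamma(K)>1$. The number $x(K)$ is at least the average ridge degree $(d+1)f_d(K)/f_{d-1}(K)$, where $f_i$ counts $i$-simplices. The complete complex $K_n^d$ on $n$ vertices has

$$x(K_n^d)=n,\qquad c_d(K_n^d)\le\binom{n-1}{d}+1. \tag{1}$$

### Previous results

For graphs, the theorem of Erdős and Gallai [EG] gives $c_1(K)\ge x(K)$ whenever $K$ has a cycle. In higher dimensions, the best general bound we know of is due to Meshulam, Newman and Rabinovich [MNR]:

$$c_d(K)\ge\sqrt{\gamma(K)/d}-1 .$$

(Their density parameter is $\lceil\gamma(K)\rceil$.) Their main open problem is to find the correct dependence on $\gamma$, between this bound and the order $\gamma^d$ of (1). They also ask what happens for $\gamma\le d^3$, where their bound is trivial.

For complete complexes, Mathew, Newman, Rabinovich and Rajendraprasad [MNRR] showed that the bound in (1) is attained up to a lower-order term over $\mathbb F_2$ and $\mathbb Q$.

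### New results

We solve the main problem, including the leading constant. No constant in Theorems 1–4 depends on the field.

**Theorem 1.** *For every $d\ge1$ and $\varepsilon>0$ there is $x_0$ such that every $d$-complex $K$ with $x=x(K)\ge x_0$ satisfies*
$$c_d(K)\ge(1-\varepsilon)\frac{x^d}{d!}.$$

Thus a complex with no simple $d$-cycle of more than $k$ faces satisfies

$$f_d(K)\le(1+o(1))\frac{(d!\,k)^{1/d}}{d+1}\,f_{d-1}(K)\qquad(k\to\infty).$$

By (1), both statements are asymptotically best possible.

**Theorem 2 (stability).** *For every $d\ge2$ and $\alpha>0$ there are $\beta>0$ and $x_0$ with the following property. If $x=x(K)\ge x_0$ and $c_d(K)\le(1+\beta)x^d/d!$, then some set of $\nu$ vertices, with $|\nu-x|\le\alpha x$, spans at least $(1-\alpha)\binom{\nu}{d+1}$ faces of $K$.*

This fails for graphs. The complete bipartite graph $K_{k,N}$ with $N\gg k$ has $x\approx 2k=c_1$.

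The next theorem has no largeness assumption and answers the second question of [MNR].

**Theorem 3.** *For every $d\ge1$, every $d$-complex $K$ with $\gamma(K)>1$ satisfies*
$$c_d(K)\ge\frac{1}{2000(d+1)^4}\binom{x(K)-1}{d}.$$

The binomial coefficient is at least $\gamma(K)^d$. So any fixed density greater than $1$ forces a simple cycle of size exponential in $d$.

All three theorems rest on a general statement about sparse vectors. For a finite family $F$ of nonzero vectors, let $W(F)$ be its span and let $r(F)=\dim W(F)$. Let $c(F)$ be the largest size of a *circuit*, that is, a minimal dependent subfamily, with $c(F)=0$ if there is none.

**Theorem 4 (localization).** *Let $F$ be a nonempty finite family of nonzero vectors in $\mathbb F^J$, each with at most $s$ nonzero coordinates. Suppose $|F|\ge\gamma\, r(F)$, where $\gamma>1$. For every $0<\varepsilon<1$ there is a nonempty $F'\subseteq F$ with*
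$$|F'|\ge(1-\varepsilon)\gamma\, r(F')\qquad\text{and}\qquad |F'|\le 121\,s\,\gamma\, c(F)/\varepsilon^2 .$$

The method also improves the bound $\gamma\le q^{\binom c2}$ of [MNR], for simple $\mathbb F_q$-representable matroids with largest circuit size $c$, to $\gamma\le q^{c-2}$ (Proposition 6).

### Outline and tools

Theorem 4 reduces Theorems 1 and 2 to complexes on $O(x)$ vertices. In such a complex we find a long combinatorial path, called a gallery, by induction on the dimension (Section 4). We then turn the gallery into a simple cycle using a reserved basis (Section 5).

Building large cycles from fillings and from cones over links is an idea used for complete complexes in [MNRR]. For graphs, a reduction to the dense case by different methods appears in work of Christoph, Müyesser and Wigderson [CMW], building on Pokrovskiy. The reserved basis is in the spirit of the absorbing method.

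We use two published results.

* **Erdős–Gallai [EG].** For an integer $k\ge2$, a graph with $p$ vertices and more than $k(p-1)/2$ edges has a cycle of length greater than $k$.
* **Björner–Kalai [BK]**, in the form stated in [MNR]. If $F$ is a set of $\binom y{d+1}$ faces, where $y\ge d+1$ is real, then $r(F)\ge\binom{y-1}d$.

The second result says that $(d+1)|F|/r(F)\le y$. Hence, for nonempty $F$ and real $t\ge d$,

$$\frac{(d+1)|F|}{r(F)}\ge t\quad\Longrightarrow\quad |F|\ge\binom t{d+1}. \tag{2}$$

## 2. Fillings

Let $F$ be a finite family of nonzero vectors, and let $0\ne z\in W(F)$. A *filling* of $z$ in $F$ is an independent subfamily $I$ such that $z=\sum_{e\in I}a_e e$ with every $a_e\neq0$. Let $\ell(F,z)\ge1$ be the largest size of a filling. If $z$ is a member of $F$, then a filling of size at least $2$ forms a circuit together with $z$. Thus

$$z\in F,\quad \ell(F,z)\ge2\quad\Longrightarrow\quad c(F)\ge\ell(F,z)+1. \tag{3}$$

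Let $U$ be a subspace of the ambient space. Call $F$ *$U$-connected* if $W(P)\cap W(Q)\not\subseteq U$ for every partition of $F$ into two nonempty parts $P,Q$. For $U=0$ this is ordinary matroid connectivity.

**Lemma 5 (transfer).** *Let $F$ be $U$-connected, let $\emptyset\ne H\subseteq F$, and let $z\in W(F)\setminus W(H)$. Then there is $z'\in W(H)\setminus U$ with $\ell(F,z)\ge1+\ell(H,z')$.*

*Proof.* We use a shortest-path basis exchange, a standard matroid technique. For each $B\subseteq F$ that is a basis of $W(F)$ modulo $W(H)$, every $w\in W(F)$ has a unique expression

$$w=\sum_{b\in B}w_b\, b+p_B(w),\qquad p_B(w)\in W(H).$$

It suffices to find $B$ with $z':=p_B(z)\notin U$. Indeed, the nonempty set $\{b:z_b\ne0\}$, together with any filling of $z'$ in $H$, is a filling of $z$.

Let $\Gamma_B$ be the bipartite graph with classes $B$ and $(F\setminus B)\sqcup\{z\}$, in which $b$ is adjacent to $w$ when $w_b\neq0$. Call a vertex $w$ of the second class *marked* if $p_B(w)\notin U$.

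We claim that the component of $z$ contains a marked vertex. Let $A$ consist of the members of $F$ in this component. It is nonempty because $z\notin W(H)$. It is disjoint from $H$, whose members are isolated vertices. If the component has no marked vertex, then

$$W(A)\subseteq W(B\cap A)\oplus(U\cap W(H)),\qquad W(F\setminus A)\subseteq W(B\setminus A)\oplus W(H).$$

Hence $W(A)\cap W(F\setminus A)\subseteq U$, a contradiction.

Now choose $B$, and a path $z=w_0,b_1,w_1,\dots,b_k,w_k$ in $\Gamma_B$ ending at a marked vertex, with $k$ as small as possible. Suppose $k\ge1$. Write $e=w_k$ and $b=b_k$. By minimality, $w_{k-1}$ is unmarked and $e_{b_i}=0$ for $i<k$.

Pass to the basis $B'=(B\setminus\{b\})\cup\{e\}$. The coefficient of $a\in B\setminus\{b\}$ in a vector $w$ becomes $w_a-(w_b/e_b)e_a$, and

$$p_{B'}(w)=p_B(w)-(w_b/e_b)\,p_B(e).$$

So the path from $w_0$ to $w_{k-1}$ survives in $\Gamma_{B'}$, and $w_{k-1}$ is now marked. This contradicts minimality. Hence $k=0$, so $z$ is marked. ∎

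Here is a first application, which is not needed later.

**Proposition 6.** *Let $F$ be a family of pairwise nonparallel nonzero vectors over $\mathbb F_q$, with $c(F)\le c$ and $c\ge2$. Then $|F|\le q^{c-2}r(F)$.*

The projective geometry of rank $c-1$ shows that this is sharp up to a factor $c$.

*Proof.* We show by induction on $|F|$ that if $F$ is connected, $0\neq z\in W(F)$ and $\ell(F,z)\le k$, then $|F|\le q^{k-1}r(F)$. This is clear when $|F|=1$.

A uniformly random linear functional $\varphi$ with $\varphi(z)=1$ vanishes with probability $1/q$ on each vector not parallel to $z$. So some $H=F\cap\ker\varphi$ has $|H|\ge(|F|-1)/q$. Apply Lemma 5 with $U=0$, and then induction, to each connected component of $H$. Summing gives $|H|\le q^{k-2}r(H)\le q^{k-2}(r(F)-1)$. Thus $|F|\le1+q^{k-1}(r(F)-1)\le q^{k-1}r(F)$.

Finally, apply this to each component of the given family, with $z$ one of its members. By (3) we may take $k=c-1$. ∎

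## 3. Localization

**Lemma 7.** *Let $F$ consist of $m\ge2$ nonzero vectors, each with at most $s$ nonzero coordinates. Let $h\ge\max\{2,c(F)\}$ and $\Delta>0$. Then there is a partition $F=A\sqcup G\sqcup Z$, with empty parts allowed, such that*
$$|A|,|G|\le\tfrac23m,\qquad |Z|\le h\Delta,\qquad r(A)+r(G)\le r(F)+sm/\Delta .$$

*Proof.* Call a coordinate *heavy* if more than $\Delta$ members of $F$ are nonzero in it, and *light* otherwise. Let $U$ be the space of vectors supported on heavy coordinates. Then $\dim U\le sm/\Delta$.

Start with $G=F$ and $A=Z=\emptyset$. While $|G|>2m/3$, so that in particular $|G|\ge2$, perform one of the following steps.

*Split.* If $G$ is not $U$-connected, partition it into nonempty parts $P,Q$ with $W(P)\cap W(Q)\subseteq U$ and $|P|\le|Q|$. Move $P$ from $G$ to $A$.

*Discard.* Suppose $G$ is $U$-connected, and that this is the $j$th time this has happened. Put $G_j=G$. Choose $z_j\in W(G_j)\setminus U$ as described below, and choose a light coordinate $i_j$ in which $z_j$ is nonzero. Move all members of $G$ that are nonzero in coordinate $i_j$ to $Z$. There is at least one such member, and there are at most $\Delta$.

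For $z_1$, take any member of $G_1$ outside $U$. One exists because $G_1$ is $U$-connected and $|G_1|\ge2$. For $j\ge2$, all members of $G_j$ vanish in coordinate $i_{j-1}$, so $z_{j-1}\notin W(G_j)$. Lemma 5 supplies $z_j\in W(G_j)\setminus U$ with

$$\ell(G_{j-1},z_{j-1})\ge1+\ell(G_j,z_j).$$

Every step shrinks $G$, so the process stops. If there are $t\ge1$ discards, then $\ell(G_1,z_1)\ge t$, and (3) gives $t\le h$. Hence $|Z|\le h\Delta$.

At the end $|G|\le2m/3$. If $G$ had size $m'>2m/3$ just before the last step, then at the end $|A|\le(m-m')+m'/2<2m/3$.

Finally, let $\bar r$ denote rank modulo $U$. In a split,

$$r(G)-r(Q)=r(P)-\dim(W(P)\cap W(Q))\ge\bar r(P).$$

So $\bar r(A)+r(G)$ never increases during the process. At the end, $r(A)+r(G)\le\dim U+\bar r(A)+r(G)\le\dim U+r(F)$. ∎

**Proof of Theorem 4.** Put $h=c(F)\ge2$ and $M=121s\gamma h/\varepsilon^2$. We construct nonempty families $F=F_0\supset F_1\supset\cdots$, stopping when the size is at most $M$. Write $m_i=|F_i|$ and $b_i=\gamma\, r(F_i)/m_i$, so that $b_0\le1$.

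If $m_i>M$, put $\eta_i=\sqrt{s\gamma h/m_i}<\varepsilon/11$. Apply Lemma 7 to $F_i$ with $\Delta=\eta_im_i/h$. This gives

$$|A|+|G|\ge(1-\eta_i)m_i,\qquad \gamma\,(r(A)+r(G))\le(b_i+\eta_i)m_i .$$

Hence we can choose a nonempty $F_{i+1}\in\{A,G\}$ with $b_{i+1}\le(b_i+\eta_i)/(1-\eta_i)$. Equivalently,

$$1+b_{i+1}\le\frac{1+b_i}{1-\eta_i}.$$

Since $m_{i+1}\le2m_i/3$, we have

$$\sum_i\eta_i<\frac{\varepsilon}{11}\cdot\frac1{1-\sqrt{2/3}}<\frac\varepsilon2 .$$

The value $b$ of the last family $F'$ therefore satisfies $1+b\le2/(1-\varepsilon/2)$. This gives $b\le1/(1-\varepsilon)$, as required. ∎

From now on we identify each face with its boundary vector whenever we use $W$, $r$, $c$ or $\ell$. This vector has $d+1$ nonzero coordinates.

**Proof of Theorem 3.** Write $\gamma=\gamma(K)$ and $x=x(K)>d+1$. Put $\lambda=\sum_{j=1}^{d+1}1/j$ and $\varepsilon=1/(2(d+1)\lambda)$. Apply Theorem 4 to a set of faces attaining $\gamma$, and then apply (2). We obtain

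$$\binom{(1-\varepsilon)x}{d+1}\le484(d+1)^3\lambda^2\,\gamma\, c_d(K).$$

Since $x/(x-i)\le(d+1)/(d+1-i)$ for $0\le i\le d$, the left side equals

$$\binom x{d+1}\prod_{i=0}^d\Big(1-\frac{\varepsilon x}{x-i}\Big)\ \ge\ \binom x{d+1}\big(1-\varepsilon(d+1)\lambda\big)=\frac\gamma2\binom{x-1}d .$$

By Cauchy–Schwarz, $\lambda^2\le(d+1)\pi^2/6<2(d+1)$. The theorem follows. ∎

## 4. Long galleries

This section is purely combinatorial. Let $F$ be a nonempty family of $(d+1)$-sets, called faces. The *ridges of $F$* are the $d$-subsets of its faces. The *degree* of a ridge is the number of faces containing it. Let $\rho(F)$ be the number of ridges and $\nu(F)$ the number of vertices lying in faces. Put

$$D(F)=\frac{(d+1)|F|}{\rho(F)},\qquad \Phi_d(t)=\frac{t^d}{d!}.$$

So $D(F)$ is the average ridge degree, and $D(F)\le\nu(F)$.

Two distinct ridges are *adjacent* if they lie in a common face. That face is their union, so it is unique. Distance, diameter and connectedness in this section refer to this graph on ridges. Its components partition both the ridges and the faces.

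**Lemma 8.** *Suppose every ridge of $F$ has degree at least $\delta$. Then at least $\Phi_d(\delta)$ ridges lie within distance $d$ of any given ridge. Also, every vertex of $F$ lies in at least $\Phi_{d-1}(\delta)$ ridges.*

*Proof.* Order the vertices of a ridge. Replace them one at a time, each by a vertex that extends the current ridge to a face. This produces at least $\delta^d$ distinct ordered ridges. For the second statement, keep the given vertex and replace only the other $d-1$. ∎

A *flag* is a pair $(\tau,\sigma)$, where $\sigma$ is a face and $\tau\subset\sigma$ is a ridge. A *gallery of length $N$* is a sequence of flags $(\tau_1,\sigma_1),\dots,(\tau_N,\sigma_N)$ such that

$$\tau_{i+1}\subset\sigma_i\quad(i<N),\qquad \tau_i\not\subset\sigma_j\quad(i<j).$$

We call the $\tau_i$ its *hinges*. The faces of a gallery are distinct, its hinges are distinct, and $\tau_{i+1}=\sigma_i\cap\sigma_{i+1}$.

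A nonempty family $G$ is *$N$-good* if every flag of $G$ is the first term of a gallery of length $N$ in $G$. Let $\Lambda(F)$ be the largest $N$ for which $F$ has an $N$-good subfamily. Then $\Lambda(F)\ge1$, and $\Lambda$ is monotone under inclusion.

**Lemma 9.**

(a) *Let $H$ be connected, let $G\subseteq H$ be $N$-good, and let $\tau$ be a ridge of $H$. Then $H$ has a gallery with first hinge $\tau$ that consists of at most $\operatorname{diam}H$ terms followed by $N$ terms in $G$.*

(b) *Let $d\ge2$, and let $L$ be an $N$-good family of $d$-sets avoiding a vertex $v$. Then the cone $v*L=\{\sigma\cup\{v\}:\sigma\in L\}$ is $N$-good.*

*Proof.* (a) Take a shortest path $\tau=\tau_1,\dots,\tau_k$ to the set of ridges of $G$. Put $\sigma_i=\tau_i\cup\tau_{i+1}$ for $i<k$. Since the path is shortest, for $i<k$ the ridge $\tau_i$ lies in no later $\sigma_j$ and in no face of $G$. Append a gallery of length $N$ in $G$ with first hinge $\tau_k$.

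(b) Let $(\tau,\sigma)$ be a flag of the cone. If $v\in\tau$, add $v$ to all sets in a gallery of $L$ starting with $(\tau\setminus\{v\},\sigma\setminus\{v\})$. Otherwise $\tau=\sigma\setminus\{v\}$. In that case do the same with any gallery of length $N$ in $L$ whose first face is $\tau$, and then replace the first hinge by $\tau$. This is allowed because $\tau$ lies in no other face of the cone. ∎

**Proposition 10.** *For every $d\ge1$ and $\varepsilon>0$ there is $n_0$ such that the following hold for all $n\ge n_0$ and all nonempty $F\subseteq\binom{[n]}{d+1}$.*

(a) $\Lambda(F)\ge\Phi_d(D(F))-2\varepsilon n^d$.

(b) *Let $d\ge2$, $0\le\theta\le1$ and $D_*\ge0$. Suppose that every nonempty $G\subseteq F$ with $D(G)\ge D_*$ has $\nu(G)\ge(1+\theta)D(G)$. Then $\Lambda(F)\ge g(D(F))-2\varepsilon n^d$, where*
$$g(t)=\Phi_d(t)+\theta\max\{0,\ \Phi_d(t)-\Phi_d(D_*)\}.$$

*Proof.* For $d=1$, a cycle of length $k$ is $(k-1)$-good. So the Erdős–Gallai theorem gives $\Lambda(F)\ge D(F)-1$, which proves (a).

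For $d\ge2$, part (a) is the case $\theta=0$ of (b). We prove (b), assuming (a) in dimension $d-1$. Implicit constants depend only on $d$ and $\varepsilon$, and $n$ is large. The function $g$ is convex and increasing, satisfies $g\le2\Phi_d$, and is $O(n^{d-1})$-Lipschitz on $[0,n]$.

Define

$$\Psi(G)=g(D(G))-\varepsilon\rho(G)-\varepsilon n^d .$$

It suffices to prove $\Lambda(F)\ge\Psi(F)$. The hypothesis of (b) passes to subfamilies, so let $F$ be an inclusion-minimal counterexample to this inequality. Then

$$\Psi(G)\le\Lambda(G)\le\Lambda(F)<\Psi(F)\qquad\text{for }\emptyset\ne G\subsetneq F. \tag{4}$$

Write $m,\rho,\nu,D$ for $|F|,\rho(F),\nu(F),D(F)$.

**Step 1: degrees are large.** Since $\Psi(F)>0$, we have $D=\Theta(n)$. Every ridge has degree greater than $m/\rho=D/(d+1)$. Otherwise, deleting all faces through that ridge would decrease $\rho$ without decreasing $D$, contrary to (4).

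For a vertex $v$ of $F$, let $m_v$ and $\rho_v$ count the faces and the ridges containing $v$. Let $D_v=dm_v/\rho_v$ be the average degree of those ridges. The degree bound and Lemma 8 give

$$\rho=\Theta(n^d),\qquad \rho_v=\Theta(n^{d-1}),\qquad D_v=\Theta(n).$$

**Step 2: connectivity survives small deletions.** Let $T$ be a set of $O(1)$ ridges, and let $Y$ be a set of at most one vertex. Let $H$ consist of the faces of $F$ that avoid $Y$ and contain no member of $T$. We claim:

> Every ridge of $F$ that avoids $Y$ and is not in $T$ is a ridge of $H$. Moreover, $H$ is connected and has diameter $O(1)$.

Each such ridge loses at most $|T|+1$ faces, so it has degree $\Omega(n)$ in $H$. By Lemma 8, every ball of radius $d$ in $H$ contains $\Omega(n^d)$ ridges. Thus each component has $\Omega(n^d)$ ridges and diameter $O(1)$.

Only $O(n^d)$ faces were deleted, so $D(H)\ge D-O(1)$. Some component $G$ has $D(G)\ge D(H)$. If there were another component, then $\rho(G)\le\rho-\Omega(n^d)$, and so

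$$\Psi(G)\ge\Psi(F)-O(n^{d-1})+\Omega(n^d)>\Psi(F).$$

This contradicts (4) and proves the claim.

**Step 3: choosing a vertex.** Put $w_v=\rho_v/(d\rho)$ and $t_v=D_v/D$. Double counting gives $\sum_vw_v=\sum_vw_vt_v=1$. Define

$$a_v=\frac{(d+1)m_v-D\rho_v}{\rho}=Dw_v\big((d+1)t_v-d\big).$$

Note that $|a_v|=O(1)$. This quantity will bound the loss in average degree caused by deleting $v$.

For $t>0$ we have $(d+1)t-d\le t^{d-1}(2t-1)$, because the right side minus the left side equals

$$(t^d-dt+d-1)+(t-1)(t^{d-1}-1)\ge0.$$

Consequently,

$$\sum_v\frac{a_v}{t_v^{d-1}}\le D\sum_vw_v(2t_v-1)=D .$$

Fix a vertex $v$ with $a_v\le(D/\nu)\,t_v^{d-1}$.

Let $\mu$ be the right derivative of $g$ at $D$. It equals $\Phi_{d-1}(D)$ if $D<D_*$, and $(1+\theta)\Phi_{d-1}(D)$ otherwise. In both cases $0\le\mu\le(\nu/D)\Phi_{d-1}(D)$; the second case uses the hypothesis of (b). Hence

$$\mu a_v\le\Phi_{d-1}(D)\,t_v^{d-1}=\Phi_{d-1}(D_v). \tag{5}$$

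**Step 4: building a gallery.** Let $(\tau_1,\sigma_1)$ be any flag of $F$. Let $F_1$ consist of the faces not containing $\tau_1$, and let

$$L=\{\sigma\setminus\{v\}:v\in\sigma\in F_1\}.$$

Then $|L|\ge m_v-n$ and $\rho(L)\le\rho_v$, so $D(L)\ge D_v-O(1)$. Part (a) in dimension $d-1$ holds with an arbitrarily small error parameter. So $L$ has an $N_1$-good subfamily $L'$ with

$$N_1\ge\Phi_{d-1}(D_v)-o(n^{d-1}). \tag{6}$$

In particular $N_1\ge2$.

Choose a ridge $\tau_2\ne\tau_1$ of $\sigma_1$. By Step 2, $\tau_2$ is a ridge of $F_1$, and $F_1$ is connected with diameter $O(1)$. By Lemma 9(b), the subfamily $v*L'\subseteq F_1$ is $N_1$-good. Apply Lemma 9(a) in $F_1$ starting from $\tau_2$, and put $(\tau_1,\sigma_1)$ in front. We get a gallery $\mathcal G$ consisting of $O(1)$ terms followed by $N_1$ terms in $v*L'$.

Let $\sigma$ be the last face of $\mathcal G$, and let $T$ be the set of hinges of $\mathcal G$ that avoid $v$. Each of the last $N_1-1$ hinges is the intersection of two faces containing $v$, so it contains $v$. Hence $|T|=O(1)$, and no member of $T$ lies in $\sigma$.

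Let $H$ consist of the faces of $F$ containing neither $v$ nor a member of $T$. By Step 2, $H$ is connected and $\sigma\setminus\{v\}$ is one of its ridges. By Lemma 9(a) and (4), $H$ has a gallery with first hinge $\sigma\setminus\{v\}$ and length at least $\Lambda(H)\ge\Psi(H)$. No face of $H$ contains a hinge of $\mathcal G$, so we may append this gallery to $\mathcal G$. The result has length at least $N_1+\Psi(H)$.

**Step 5: its length.** We have $\rho(H)\le\rho-\rho_v$, and

$$D(H)\ge\frac{(d+1)(m-m_v-|T|n)}{\rho-\rho_v}\ge D-a_v-O(1/n).$$

By convexity and (5),

$$g(D(H))\ge g(D)+\mu\,(D(H)-D)\ge g(D)-\Phi_{d-1}(D_v)-O(n^{d-2}).$$

Together with (6) and $\rho_v=\Theta(n^{d-1})$, this gives

$$N_1+\Psi(H)\ge\Psi(F)+\varepsilon\rho_v-o(n^{d-1})\ge\Psi(F).$$

So every flag of $F$ starts a gallery of length $\lceil\Psi(F)\rceil$. Thus $\Lambda(F)\ge\Psi(F)$, a contradiction. ∎

## 5. From galleries to simple cycles

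There are two obstacles to turning a gallery into a simple cycle. Coefficients may cancel along the gallery, and homology may prevent us from closing it. We remove both by reserving a suitable basis in advance.

**Proposition 11.** *Fix $d\ge1$ and $a>0$, and let $n$ be large. Let $F\subseteq\binom{[n]}{d+1}$ be nonempty, with every ridge of degree at least $an$. Then there is a nonempty $F^\circ\subseteq F$ such that*
$$D(F^\circ)\ge\frac{(d+1)|F|}{r(F)}-O_{d,a}(\log n)\qquad\text{and}\qquad c(F)\ge\Lambda(F^\circ).$$

*Proof.* **The reserved basis.** Sample $\lceil(d/a)\ln n\rceil+1$ vertices independently and uniformly. For a given ridge, the probability that no sampled vertex extends it to a face is less than $n^{-d}$. So there is a set $S$ of $O(\log n)$ vertices such that every ridge is extended to a face by some vertex of $S$.

For each ridge $\tau$ disjoint from $S$, fix a face $\pi(\tau)=\tau\cup\{s\}$ with $s\in S$. The only ridge of $\pi(\tau)$ disjoint from $S$ is $\tau$. Hence these faces have independent boundaries. Extend them to a basis $B\subseteq F$ of $W(F)$ by adding a set $Z$ of faces. Since $r(F)\le\rho(F)$, the size of $Z$ is at most the number of ridges meeting $S$, which is $O(n^{d-1}\log n)$.

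Call a ridge *free* if it avoids $S$ and lies in no face of $Z$. A free ridge $\tau$ lies in exactly one face of $B$, namely $\pi(\tau)$, and this face contains no other free ridge. All but $O(n^{d-1}\log n)$ ridges are free.

Let $F^\circ$ consist of the faces all of whose ridges are free. Then $|F^\circ|\ge|F|-O(n^d\log n)$. By Lemma 8, $\rho(F)=\Omega(n^d)$ and so $|F|=\Omega(n^{d+1})$. In particular $F^\circ\neq\emptyset$. The rank $r(F)$ is at least the number of free ridges, so $r(F)\ge\rho(F^\circ)$ and $r(F)=\Omega(n^d)$. These estimates give the stated bound on $D(F^\circ)$.

**The cycle.** Let $(\tau_i,\sigma_i)_{i=1}^N$ be a gallery in $F^\circ$ with $N=\Lambda(F^\circ)$. The family $F$ is dependent because $|F|>\rho(F)$, so we may assume $N\ge2$. Let $F_i$ consist of the faces of $F$ containing none of $\tau_1,\dots,\tau_{i-1}$. We claim that

$$W(F_i)=\{z\in W(F):z(\tau_1)=\dots=z(\tau_{i-1})=0\}. \tag{7}$$

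The inclusion $\subseteq$ is clear. Conversely, expand a vector $z$ from the right side in the basis $B$. For $j<i$, the coefficient of $\pi(\tau_j)$ is $\pm z(\tau_j)=0$. All other faces of $B$ lie in $F_i$. This proves (7).

We now construct vectors $z_i\in W(F_i)$ with $z_i(\tau_i)\ne0$. Start with $z_1=\partial\pi(\tau_1)$. Given $z_i$ with $i<N$, put

$$e_i=\begin{cases}\sigma_i&\text{if }z_i(\tau_{i+1})=0,\\ \pi(\tau_i)&\text{otherwise.}\end{cases}$$

In both cases $e_i\in F_i$ and $\tau_i\subset e_i$. Choose the scalar $u_i\neq0$ for which $z_{i+1}=z_i-u_i\,\partial e_i$ vanishes at $\tau_i$. By (7), $z_{i+1}\in W(F_{i+1})$. Also $z_{i+1}(\tau_{i+1})\ne0$, because $\sigma_i$ contains $\tau_{i+1}$ while $\pi(\tau_i)$ does not.

Since $\partial e_i\notin W(F_{i+1})$, adding $e_i$ to a filling of $z_{i+1}$ in $F_{i+1}$ gives a filling of $z_i$ in $F_i$. Therefore

$$\ell(F,z_1)\ge N-1+\ell(F_N,z_N)\ge N.$$

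As $z_1$ is the boundary of a face of $F$, (3) gives $c(F)\ge N+1$. ∎

## 6. Proofs of Theorems 1 and 2

**Lemma 12.** *Fix $d\ge1$ and $0<\eta<1/2$. Suppose that $x=x(K)$ is large and $c_d(K)\le x^d$. Then there is a nonempty family $F^\circ$ of faces of $K$, inside a set of $n=\Theta_{d,\eta}(x)$ vertices, such that $D(F^\circ)\ge(1-2\eta)x$ and $c_d(K)\ge\Lambda(F^\circ)$.*

*Proof.* Put $\delta=(1-\eta)x/(d+1)$. By Theorem 4, there is a nonempty family $F$ of at most $121x^{d+1}/\eta^2$ faces with $|F|\ge\delta\, r(F)$. Take an inclusion-minimal such family.

Deleting all faces through a ridge of $F$ lowers the rank. By minimality, it leaves at most $\delta(r(F)-1)$ faces. So every ridge of $F$ has degree at least $\delta$.

By Lemma 8, every vertex of $F$ lies in at least $\Phi_{d-1}(\delta)$ ridges, and hence in at least $\Phi_d(\delta)$ faces. Thus $n=\nu(F)$ satisfies

$$\delta\le n\le\frac{(d+1)|F|}{\Phi_d(\delta)}=O_{d,\eta}(x).$$

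Now apply Proposition 11. It gives $F^\circ$ with $c_d(K)\ge\Lambda(F^\circ)$ and $D(F^\circ)\ge(1-\eta)x-O(\log x)\ge(1-2\eta)x$. ∎

**Proof of Theorem 1.** We may assume $c_d(K)\le x^d$. Choose $\eta\in(0,1/2)$ with $(1-2\eta)^d>1-\varepsilon$. Lemma 12 and Proposition 10(a) give

$$c_d(K)\ge\Lambda(F^\circ)\ge(1-2\eta)^d\,\frac{x^d}{d!}-o(x^d).$$

For large $x$ this is at least $(1-\varepsilon)x^d/d!$. ∎

**Proof of Theorem 2.** Choose $0<\theta<\min\{\alpha,1/2\}$ with $(1+\theta)^{-(d+1)}>1-\alpha$, and put $\beta=\theta^2/2$. Since $(1+\theta)-\theta(1-\theta)^d\ge1+\theta^2$, we can choose $\eta\in(0,1/2)$ such that

$$\kappa:=(1+\theta)(1-2\eta)^d-\theta(1-\theta)^d>1+\beta .$$

As $d\ge2$, the hypothesis gives $c_d(K)\le x^d$. Take $F^\circ$ from Lemma 12, and put $D_*=(1-\theta)x$. If $F^\circ$ satisfied the hypothesis of Proposition 10(b), then for large $x$ we would have

$$c_d(K)\ge g((1-2\eta)x)-o(x^d)\ge(\kappa-o(1))\frac{x^d}{d!}>(1+\beta)\frac{x^d}{d!},$$

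a contradiction.

So some nonempty $G\subseteq F^\circ$ has $D(G)\ge D_*$ and $\nu(G)<(1+\theta)D(G)$. Since $r(G)\le\rho(G)$, we also have $D(G)\le(d+1)|G|/r(G)\le x$. Therefore

$$(1-\theta)x\le D(G)\le\nu(G)<(1+\theta)D(G)\le(1+\theta)x .$$

By (2) and the choice of $\theta$, for large $x$,

$$|G|\ge\binom{D(G)}{d+1}\ge(1-\alpha)\binom{\nu(G)}{d+1}.$$

The vertex set of $G$ is as required. ∎

**An open question.** Theorem 1 is asymptotic, and we have not proved an exact version. It is natural to ask whether, for $n$ large in terms of $d$, the condition $x(K)>n$ forces $c_d(K)>\binom{n-1}d+1$.

## References

[BK] A. Björner and G. Kalai, An extended Euler–Poincaré theorem, *Acta Math.* 161 (1988), 279–303.

[CMW] M. Christoph, A. Müyesser and Y. Wigderson, Robustness and hyperstability for the Erdős–Gallai theorem, arXiv:2607.02483 (2026).

[EG] P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.

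[MNR] R. Meshulam, I. Newman and Y. Rabinovich, Large simple $d$-cycles in simplicial complexes, *Israel J. Math.* (2023); arXiv:1910.04605. Statements are quoted from the arXiv version.

[MNRR] R. Mathew, I. Newman, Y. Rabinovich and D. Rajendraprasad, Hamiltonian and pseudo-Hamiltonian cycles and fillings in simplicial complexes, *J. Combin. Theory Ser. B* 150 (2021), 119–143.
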